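\documentclass[12pt]{amsart}

\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\g}[1]{\ensuremath{\mathfrak{#1}}}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[Isoparametric tubes via real hyperbolic geometry]{Isoparametric
tubes in complex hyperbolic spaces\\ via real hyperbolic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of D\'\i{}az-Ramos and
Dom\'\i{}nguez-V\'azquez on inhomogeneous isoparametric hypersurfaces
in complex hyperbolic spaces, by projecting their examples onto
homogeneous hypersurfaces of a real hyperbolic space.
\end{abstract}

\maketitle

\section{Introduction}

A hypersurface of a Riemannian manifold is called isoparametric when
the mean curvature is constant on it and on each nearby parallel
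hypersurface. It is called homogeneous when the ambient isometries
that preserve it act transitively on it. In real hyperbolic spaces,
complete connected isoparametric hypersurfaces are homogeneous by the
work of Cartan. D\'\i{}az-Ramos and
Dom\'\i{}nguez-V\'azquez~\cite{DD12} discovered that this fails in the
complex hyperbolic space $\C H^n$, $n\geq 3$. Extending a construction
of Berndt and Br\"uck~\cite{BB01}, they attached a submanifold
$W_{\g{w}}$ of $\C H^n$ to each proper real subspace $\g{w}$ of
$\C^{n-1}$. Their theorem says that the tubes around $W_{\g{w}}$ are
always isoparametric, and are homogeneous exactly when $\g{w}^\perp$
has constant K\"ahler angle. By the later classification
in~\cite{DDS17}, these tubes account for all inhomogeneous examples in
$\C H^n$.

The proof in~\cite{DD12} finds the shape operator of $W_{\g{w}}$,
solves the Jacobi equation along normal geodesics, and evaluates a
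determinant from which the K\"ahler angle cancels. For homogeneity it
refers to~\cite{BB01}. The extension to Damek-Ricci spaces
in~\cite{DD13} also uses Jacobi fields. The shortest earlier route to
the isoparametric property that we know, and the closest to ours, is
that of Csik\'os and Horv\'ath~\cite{CH24,CH25}. They obtain the tubes
as level sets of an explicit rational function. There one writes the
gradient and the Laplace operator in global coordinates, checks two
differential equations, and recognizes the level sets as tubes by a
theorem of Wang~\cite{W87}. That calculation does not decide which
tubes are homogeneous.

In this note we prove the whole theorem by symmetry arguments.
Dividing $\C H^n$ by the centre of the Heisenberg group gives a
Riemannian submersion onto $\R H^{2n-1}$, and $W_{\g{w}}$ is the
preimage of a totally geodesic subspace. The quotient no longer sees
the complex structure, so \emph{every} orthogonal transformation of
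$\g{w}^\perp$ acts on it isometrically. This forces the mean curvature
of the tubes to be constant, and explains the cancellation
in~\cite{DD12}. The proof needs no Jacobi fields, Laplacian or
principal curvatures, and the only covariant derivative to be computed
is~\eqref{eqZZ}. Both directions of the homogeneity criterion are
proved directly. The conclusions are collected in
Theorem~\ref{thMain}.

The tools themselves are classical. Isoparametric hypersurfaces were
transferred along Hopf maps in~\cite{W82} and~\cite{DDS17}, where the
complex space form is the base and the fibres are geodesics. Here it
is the total space and the fibres are not minimal, so the mean
curvature acquires an extra term, familiar from equivariant
geometry~\cite{HL71}. The isometries that we use in the homogeneous
case are those of Berndt and Br\"uck~\cite{BB01}.

\section{Preliminaries}\label{secPreliminaries}

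We work in the usual solvable model of $\C H^n$, $n\geq 2$, with
holomorphic sectional curvature $-1$; see for instance~\cite{BD09}.

Fix $o\in\C H^n$. The Lie algebra of $G=SU(1,n)$ then has a Cartan
decomposition $\g{k}\oplus\g{p}$. A maximal abelian subspace $\g{a}$
of $\g{p}$ is a line, with positive root spaces $\g{g}_\alpha$ and
$\g{g}_{2\alpha}$. The connected subgroup $AN$ of $G$ with Lie algebra
$\g{a}\oplus\g{g}_\alpha\oplus\g{g}_{2\alpha}$ acts simply
transitively on $\C H^n$, and we identify the two by
$g\mapsto g\cdot o$. The metric and the complex structure $J$ become
left-invariant. The three summands are orthogonal,
$\g{g}_\alpha\cong\C^{n-1}$ is a complex subspace, and $\g{a}$ and
$\g{g}_{2\alpha}$ are spanned by unit vectors $B$ and $Z=JB$ such that
\begin{equation}\label{eqBrackets}
[B,U]=\tfrac{1}{2}U,\qquad [B,Z]=Z,\qquad
[U,V]=\langle JU,V\rangle Z,\qquad [U,Z]=0
\end{equation}
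for $U$, $V\in\g{g}_\alpha$. Each element of $AN$ is uniquely of the
form $\Exp(U+xZ)\Exp(tB)$, where $\Exp$ is the Lie exponential map.
For left-invariant $X$, the Koszul formula gives
$\langle\nabla_ZZ,X\rangle=\langle[X,Z],Z\rangle=\langle B,X\rangle$,
that is,
\begin{equation}\label{eqZZ}
\nabla_ZZ=B.
\end{equation}

Two remarks on isometries will be used. First,
by~\eqref{eqBrackets}, a unitary transformation of $\g{g}_\alpha$,
extended so as to fix $B$ and $Z$, is a Lie algebra automorphism. It
is therefore the differential of a holomorphic isometric automorphism
of the simply connected group $AN$. Second, the complex lines are
exactly the tangent planes of sectional curvature $-1$, so every
isometry $g$ of $\C H^n$ satisfies $g_*J\xi=\pm Jg_*\xi$ for each
tangent vector $\xi$.

We also need two basic properties of a Riemannian submersion $\pi$
with complete total space~\cite{ON66,ON67}. If $X$, $Y$ are the
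horizontal lifts of vector fields $\bar{X}$, $\bar{Y}$ on the base,
then $\pi_*\nabla_XY=\bar{\nabla}_{\bar{X}}\bar{Y}$. A geodesic
through $\pi(p)$ has a unique horizontal lift through $p$, and this
lift is a geodesic.

\section{The examples}\label{secExamples}

Fix a proper real subspace $\g{w}$ of $\g{g}_\alpha$, and let
$k\geq 1$ be the dimension of its orthogonal complement $\g{w}^\perp$
in $\g{g}_\alpha$. The connected subgroup of $AN$ with Lie algebra
$\g{a}\oplus\g{w}\oplus\g{g}_{2\alpha}$ is
$S_{\g{w}}=\Exp(\g{w}\oplus\g{g}_{2\alpha})\Exp(\g{a})$. Its orbit
$W=W_{\g{w}}=S_{\g{w}}\cdot o$ has normal space $\g{w}^\perp$ at $o$.
By a \emph{normal ray} of a submanifold we mean a geodesic
$\gamma_\xi(t)$, $t\geq 0$, whose initial velocity $\xi$ is a unit
normal vector. The tube $M^r$ of radius $r>0$ around $W$ consists of
the points $\gamma_\xi(r)$ of its normal rays.

For $\xi\in\g{w}^\perp$, let $F\xi$ be the $\g{w}^\perp$-component of
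$J\xi$. The K\"ahler angle $\varphi_\xi\in[0,\pi/2]$ of a unit vector
$\xi\in\g{w}^\perp$ is given by $\cos\varphi_\xi=\lvert F\xi\rvert$,
and $\g{w}^\perp$ has \emph{constant K\"ahler angle} if $\varphi_\xi$
is the same for all such $\xi$.\medskip

We begin by projecting the tubes to a real hyperbolic space. Consider
the half-space model
\[
\R H^{2n-1}=\{(u,y):u\in\g{g}_\alpha,\ y>0\},\qquad
ds^2=\frac{4}{y^2}\bigl(\lvert du\rvert^2+dy^2\bigr).
\]
This metric is left-invariant for the product
$(u,y)(u',y')=(u+yu',yy')$. The left-invariant fields
$\bar{B}=\frac{y}{2}\partial_y$ and $\bar{U}=\frac{y}{2}\partial_U$,
$U\in\g{g}_\alpha$, satisfy $[\bar{B},\bar{U}]=\frac{1}{2}\bar{U}$ and
$[\bar{U},\bar{V}]=0$. Hence $B\mapsto\bar{B}$, $U\mapsto\bar{U}$,
$Z\mapsto 0$ is a surjective homomorphism of Lie algebras, isometric
on $Z^\perp$. The corresponding group homomorphism
\[
\pi\colon\C H^n=AN\to\R H^{2n-1},\qquad
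\Exp(U+xZ)\Exp(tB)\mapsto(U/2,e^{t/2}),
\]
is thus a Riemannian submersion with unit vertical field $Z$.
Moreover, $W=\pi^{-1}(\bar{W})$, where $\bar{W}$ is the totally
geodesic subspace $\{(u,y):u\in\g{w}\}$.

The normal rays of $\bar{W}$ are the quarter circles
\begin{equation}\label{eqRays}
t\mapsto\Bigl(w+c\tanh\frac{t}{2}\;\xi,\ c\sech\frac{t}{2}\Bigr),
\qquad w\in\g{w},\quad c>0,\quad \xi\in\g{w}^\perp,\quad
\lvert\xi\rvert=1.
\end{equation}
Each point outside $\bar{W}$ lies on exactly one of them, and $t$ is
its distance to $\bar{W}$. The tube $\bar{M}^r$ around $\bar{W}$ is
the cone $\lvert u^\perp\rvert=y\sinh(r/2)$, where $u^\perp$ is the
$\g{w}^\perp$-component of $u$, and the rays cross it orthogonally.
The normal rays of $W=\pi^{-1}(\bar{W})$ are the horizontal lifts of
those of $\bar{W}$. It follows that \emph{each point outside $W$ lies
on exactly one normal ray of $W$}, and that
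\[
M^r=\pi^{-1}(\bar{M}^r).
\]
In particular, the tubes $M^r$ are embedded hypersurfaces orthogonal
to the normal rays, so they are parallel to one another. As $\pi$ does
not increase distances, $M^r$ is the set where $\rho=d(\,\cdot\,,W)$
equals $r$.\medskip

Next we show that the tubes are isoparametric. Let $\bar\eta$ be the
unit normal field of $\bar{M}^r$ pointing towards $\bar{W}$. Its
horizontal lift $\eta$ is a unit normal field of $M^r$. Write
$\bar{\mathcal{H}}^r$ and $\mathcal{H}^r$ for the corresponding mean
curvatures, that is, the traces of the shape operators. The horizontal
lifts $E_i$ of a local orthonormal frame of $\bar{M}^r$, together with
$Z$, form an orthonormal frame of $M^r$. So~\eqref{eqZZ} gives
\begin{equation}\label{eqMean}
\mathcal{H}^r=\sum_i\langle\nabla_{E_i}E_i,\eta\rangle
+\langle\nabla_ZZ,\eta\rangle
=\bigl(\bar{\mathcal{H}}^r+\langle\bar{B},\bar\eta\rangle\bigr)\circ\pi.
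\end{equation}
Now consider the maps $(u,y)\mapsto(w+cRu,cy)$, where $w\in\g{w}$,
$c>0$, and $R$ is an orthogonal transformation of $\g{g}_\alpha$
fixing $\g{w}$ pointwise. They are isometries of $\R H^{2n-1}$ that
preserve $\bar{W}$ and $\bar{B}$, and they permute the
rays~\eqref{eqRays} transitively. Therefore $\bar{\mathcal{H}}^r$ and
$\langle\bar{B},\bar\eta\rangle$ are constant on $\bar{M}^r$.
By~\eqref{eqMean}, each of the parallel hypersurfaces $M^r$ has
constant mean curvature, and so they are all isoparametric.\medskip

Suppose now that $M^r$ is homogeneous for some $r>0$. We first recover
$W$ from $M^r$. We have $d(\,\cdot\,,M^r)=\lvert\rho-r\rvert$: the
inequality $\geq$ holds because $\rho$ is $1$-Lipschitz, and a normal
ray through the given point realizes equality. This function has a
local maximum at each point of $W$. It has no others, since at any
other point it strictly increases in some direction along the normal
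ray. Hence an isometry that preserves $M^r$ also preserves $W$, and
permutes its normal rays.

Given unit vectors $\xi$, $\zeta\in\g{w}^\perp$, choose such an
isometry $g$ with $g(\gamma_\xi(r))=\gamma_\zeta(r)$. Only one normal
ray passes through this point, so $g\circ\gamma_\xi=\gamma_\zeta$.
Thus $g(o)=o$, $g_*\g{w}^\perp=\g{w}^\perp$ and $g_*\xi=\zeta$. From
$g_*J\xi=\pm J\zeta$ we get $g_*F\xi=\pm F\zeta$, whence
$\varphi_\xi=\varphi_\zeta$. So $\g{w}^\perp$ has constant K\"ahler
angle.\medskip

Conversely, suppose that $\g{w}^\perp$ has constant K\"ahler angle
$\varphi$. Then either $F=0$, or $F/\cos\varphi$ is both orthogonal
and skew-adjoint, and hence is a complex structure on $\g{w}^\perp$.
Accordingly, the orthogonal transformations $T$ of $\g{w}^\perp$ that
commute with $F$ form a group $O(k)$ or $U(k/2)$, which is transitive
on the unit sphere. For $\xi$, $\zeta\in\g{w}^\perp$, the quantity
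\[
\lvert\xi+J\zeta\rvert^2
=\lvert\xi\rvert^2+\lvert\zeta\rvert^2+2\langle\xi,F\zeta\rangle
\]
does not change when such a $T$ is applied to $\xi$ and $\zeta$. Hence
$\xi+J\zeta\mapsto T\xi+JT\zeta$ is a well-defined unitary
transformation of $\g{w}^\perp+J\g{w}^\perp$. Extended by the identity
on the orthogonal complement, it becomes a unitary transformation of
$\g{g}_\alpha$ that preserves $\g{w}^\perp$, and so also $\g{w}$. The
associated isometric automorphism of $AN$ preserves $W$, fixes $o$,
and acts as $T$ on the normal space at $o$. These automorphisms and
$S_{\g{w}}$ generate a group that is transitive on the unit normal
vectors of $W$, and therefore on every tube $M^r$.

This completes the proof of the following result.

\begin{theorem}[D\'\i{}az-Ramos and
Dom\'\i{}nguez-V\'azquez~\cite{DD12}]\label{thMain}
Let $\g{w}$ be any proper real subspace of $\g{g}_\alpha$, let
$S_{\g{w}}$ be the connected subgroup of $SU(1,n)$ with Lie algebra
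$\g{a}\oplus\g{w}\oplus\g{g}_{2\alpha}$, and put
$W_{\g{w}}=S_{\g{w}}\cdot o$. For each $r>0$, the tube of radius $r$
around $W_{\g{w}}$ is an isoparametric hypersurface of $\C H^n$. It is
homogeneous if and only if the orthogonal complement $\g{w}^\perp$ of
$\g{w}$ in $\g{g}_\alpha$ has constant K\"ahler angle.
\end{theorem}

The case $k=1$ is included. There $M^r$ has two components, each an
orbit of $S_{\g{w}}$, and $T=-1$ interchanges them.

Although the proof does not need them, the curvatures of $M^r$ can be
read off from the same picture. Put $\lambda=\frac12\tanh\frac{r}{2}$
and $\mu=\frac12\coth\frac{r}{2}$, and take a unit vector
$\xi\in\g{w}^\perp$. At $\pi(\gamma_\xi(r))$, the tube $\bar{M}^r$ has
the classical principal curvatures $\mu$, on the vectors of
$\g{w}^\perp$ orthogonal to $\xi$, and $\lambda$, on the remaining
$2n-k-1$ directions. By~\eqref{eqRays} we have
$\eta=2\lambda B-\sech(r/2)\,\xi$ at $\gamma_\xi(r)$, so~\eqref{eqMean}
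becomes
\[
\mathcal{H}^r=(2n-k+1)\lambda+(k-1)\mu,
\]
which is the value found in~\cite{DD12}. For horizontal $X$, the
Koszul formula gives
$\langle\nabla_XZ,\eta\rangle=-\frac12\sech(r/2)\langle X,J\xi\rangle$.
The shape operator $\mathcal{S}^r$ of $M^r$ is thus that of
$\bar{M}^r$, bordered by the vector $-\frac12\sech(r/2)J\xi$ and the
diagonal entry $2\lambda$ (compare~\cite{DD13}). Consequently,
\[
\det\mathcal{S}^r=\lambda^{2n-k-1}\mu^{k-1}
\left(2\lambda-\frac14\sech^2\frac{r}{2}
\left(\frac{\sin^2\varphi_\xi}{\lambda}
+\frac{\cos^2\varphi_\xi}{\mu}\right)\right).
\]
Since $\lambda\neq\mu$, this determines $\varphi_\xi$, and we recover
the further observation of~\cite{DD12} that the inhomogeneous tubes
have nonconstant principal curvatures.

Finally, inhomogeneous tubes occur for every $n\geq 3$. If $e_1$,
$e_2$ belong to a unitary basis of $\g{g}_\alpha$, then
$\g{w}^\perp=\C e_1\oplus\R e_2$ has $\varphi_{e_1}=0$ and
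$\varphi_{e_2}=\pi/2$.

\end{document}
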